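# The Distortion of Distributed Facility Location in Euclidean Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In distributed facility location, each district of agents is summarized by one representative point, and the facility must be built at one of these points. Filos-Ratsikas, Kanellopoulos, Voudouris and Zhang proved that, on the real line, a deterministic mechanism achieves distortion $2$ for the social cost. We strengthen their theorem in two ways. First, we give an explicit deterministic mechanism with distortion $2$ in Euclidean space of *every* dimension. This is best possible if either step of the mechanism must commute with point reflections. Second, in every dimension $m\ge2$, a deterministic mechanism without this symmetry achieves distortion *strictly smaller* than $2$, uniformly over the number and size of the districts. We also bound the distortion of the other combinations of sum and max.

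## 1 Introduction

Many collective decisions are taken in two rounds: separate groups settle on proposals, and one of the proposals is then adopted. The second round sees little of the individual preferences. The resulting loss is measured by the *distortion*, a notion introduced by Procaccia and Rosenschein [9] and brought to distributed decisions by Filos-Ratsikas, Micha and Voudouris [6].

Filos-Ratsikas and Voudouris [7] studied this loss for locating a facility on the real line. They placed the best distortion for the social cost between $2$ and $3$. Filos-Ratsikas, Kanellopoulos, Voudouris and Zhang [5] closed the gap with a mechanism of distortion $2$, which averages the middle half of each district and returns the median of these averages. They left more general metric spaces as an open problem.

Both steps of that mechanism use the order of the line. In the plane, a district has no middle half. Moreover, the geometric median of the representatives is usually not a representative, so it cannot be the output.

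### 1.1 Setting and results

We keep the model of [5] and let the agents lie in $\mathbb R^m$. All mechanisms are deterministic, and we do not require strategyproofness.

Our first result is a mechanism with distortion $2$ for the social cost in every dimension (Theorem 3.5). It represents each district by a minimizer of the Huber loss at a suitable scale, and outputs the representative nearest to the geometric median of all representatives. The case $m=1$ recovers the bound of [5]. No mechanism does better if one of its steps is *symmetric*, meaning that it commutes with point reflections (Theorem 3.1).

Our second result is that for every $m\ge2$ some mechanism has distortion at most $2-\varepsilon_m$, where $\varepsilon_m>0$ (Theorem 3.9). By the lower bound of [7], the line is therefore strictly harder than every other finite-dimensional Euclidean space. The constant $\varepsilon_m$ comes from a compactness argument, and we do not determine the exact optimum for $m\ge2$.

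| | Line | $\mathbb R^m$, $m\ge2$ |
|---|---|---|
| Social cost, symmetric | $2$ | $2$ (Section 3.1) |
| Social cost, unrestricted | $2^\star$ | at most $2-\varepsilon_m$ (Section 3.2) |
| Sum-of-Max | $1^\star$ | between $\sqrt{2m/(m+1)}$ and $\sqrt3$ (Section 4) |
| Max cost, Max-of-Sum | $2^\star$ | $2^\star$ (Section 5) |

*Table 1: The best possible distortion. Starred entries are due to [5, 7] or follow directly from their proofs.*

### 1.2 Related work

The closest papers are [5, 7]. Later work on distributed facility location treats several facilities or constrained locations, still on the line [4, 12]. Distributed voting over finitely many alternatives was studied by Anshelevich, Filos-Ratsikas and Voudouris [2], by Voudouris [10], and by Abam et al. [1]. The last paper includes Euclidean lower bounds for mechanisms that see only rankings. For centralized strategyproof facility location in Euclidean spaces, see Barak [3] and the references there. We know of no earlier result on the continuous distributed problem in dimension $m\ge2$.

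The loss function we use, and the idea of fitting a location and a scale together, are due to Huber [8]. Bounding distances by weighted squared distances is the device behind Weiszfeld's algorithm [11]. Rounding a center to the nearest input point is a standard idea in clustering.

## 2 Preliminaries

An instance has a set $D$ of $k$ districts. District $d$ consists of a set $N_d$ of $\lambda$ agents, and agent $i$ has a position $x_i\in\mathbb R^m$. Distances are given by the Euclidean norm. A *distributed mechanism* has two steps.

- Step 1 maps the multiset of positions in each district $d$ to a *representative* $y_d\in\mathbb R^m$, using the same rule for all districts.
- Step 2 sees only the list $(y_d)_{d\in D}$ and selects one of its entries as the *winner* $w$.

A step is *symmetric* if it commutes with every point reflection $x\mapsto 2p-x$.

### 2.1 Social objectives and distortion

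The *social cost* of a location $z$ is $\sum_d\sum_{i\in N_d}\|x_i-z\|$. Replacing the inner sum, the outer sum, or both by a maximum gives the *Sum-of-Max*, *Max-of-Sum* and *Max* costs, respectively. For each objective, the *distortion* of a mechanism is the supremum over instances of $\mathrm{cost}(w)/\min_z\mathrm{cost}(z)$.

We write $\mathbb E$ for an average, over agents or over representatives according to context. Let $f_d(z)=\mathbb E\|x-z\|$ be the average distance of the agents of $d$ from $z$. The social cost is then $\lambda\sum_d f_d(z)$. A *geometric median* of a random point $y$ is a minimizer of $z\mapsto\mathbb E\|y-z\|$.

### 2.2 Useful observations

A district is *unanimous* if its agents share one position. As observed in [5, 7], finite distortion forces this position to be the representative. Otherwise, copies of the district form an instance with optimal cost zero on which the mechanism has positive cost.

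For $b,c\ge0$, the *Huber loss* is
$$h_c(b)=\begin{cases}b^2/(2c)&\text{if }b<c,\\ b-c/2&\text{if }b\ge c.\end{cases}$$
The following properties are immediate from the formula.

- **(H1)** $h_c(b)$ is convex, nondecreasing and $1$-Lipschitz in $b$.
- **(H2)** $h_c(b)$ is nonincreasing in $c$. The function $h_c(b)+c/2$ is nondecreasing in $c$, strictly so for $c>b$.
- **(H3)** $b-c/2\le h_c(b)\le b-\min\{b,c\}/2$.

## 3 Social cost

### 3.1 Symmetric mechanisms

We first show that symmetry rules out a distortion below $2$.

**Theorem 3.1.** *For every $m\ge1$, a mechanism with at least one symmetric step has distortion at least $2$ for the social cost.*

*Proof.* Fix a unit vector $e$. If Step 1 is symmetric, the districts $\{0,2e\}$ and $\{e,3e\}$ have representatives $e$ and $2e$. Replace the losing district by a unanimous one with the same representative. The winner is unchanged and has cost $4$, while the other representative has cost $2$.

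If Step 2 is symmetric, let $y$ represent $\{-e,e\}$, and choose $q\in\{-e,e\}$ with $\|y-q\|\ge1$. Add a unanimous district at $q$. A point reflection exchanges the lists $(y,q)$ and $(q,y)$, so $y$ wins for one of the two orders. Its cost is at least $4$, while $q$ has cost $2$. ∎

To match this bound, we define the *Huber center* of a district. For a unanimous district it is the common position. For any other district, let
$$V(s)=\min_y\mathbb E\,h_s(\|x-y\|).$$
By (H2), $V$ is continuous and nonincreasing. Since $V(0)>0$, there is a unique *scale* $s>0$ with $V(s)=s/2$. The Huber center is the minimizer $y$ at this scale.

This minimizer is unique. If some agent is at distance less than $s$ from a minimizer, the objective is strictly convex near that minimizer. Otherwise, $V(s)=s/2$ forces all agents to be at distance exactly $s$, which cannot hold along a whole segment of minimizers.

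> **Mechanism 1: Nearest-of-HuberCenters**
>
> 1. For each district $d$, let $y_d$ be its Huber center.
> 2. Let $\mu$ be the geometric median of $(y_d)_{d\in D}$. If the medians form a segment, take its midpoint.
> 3. Return the representative $w$ nearest to $\mu$, breaking ties by district index.

Both steps of this mechanism are symmetric. Its analysis rests on two inequalities, valid for every comparison point $z$. With $b_d=\|y_d-w\|$ and $c_d=\|y_d-z\|$, they are:

- $f_d(w)-2f_d(z)\le h_{c_d}(b_d)-c_d$ for every district (Lemma 3.3);
- $\sum_d\big(h_{c_d}(b_d)-c_d\big)\le0$ (Lemma 3.4).

Fix a district that is not unanimous, and drop the index $d$. We call it *normalized* if its Huber center is $0$ and its scale is $1$. Translation and scaling always achieve this. For an agent at $x$, put
$$r=\|x\|,\qquad T=\max\{r,1\},\qquad \tilde x=x/T,$$
and let $X=\mathbb E[T]-1$ and $K=\mathbb E[1/T]\le1$. Note that $2h_1(r)=r^2/T+T-1$ and $T-r^2/T=(1-r^2)_+$, where $t_+=\max\{t,0\}$. Optimality of the center and the equation for the scale thus give
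$$\mathbb E\,\tilde x=0,\qquad \mathbb E[r^2/T]=1-X,\qquad \mathbb E(1-r^2)_+=2X.\tag{1}$$
In particular, $0\le X\le1/2$ and $X\le\mathbb E(1-r)_+$.

For a point $z$ with $c=\|z\|$, let $\gamma$ be the cosine of the angle between $x$ and $z$, with $\gamma=0$ if either is zero. Define
$$g_z(x)=\|x-z\|-\big(\max\{r,c\}-\gamma\min\{r,c\}\big).$$
The squares of the two nonnegative terms on the right differ by $\min\{r,c\}^2(1-\gamma^2)$. Hence
$$g_z(x)\ge0\quad\text{and}\quad \min\{r,c\}^2(1-\gamma^2)\le2g_z(x)\|x-z\|.\tag{2}$$

**Lemma 3.2.** *In a normalized district, every point $z$ with $c=\|z\|$ satisfies:*

*(a) $f(z)\ge cK$ and $f(z)\ge1-X$;*

*(b) if $c\ge1$, then $f(z)\ge c-X$, $\ f(z)\ge1+cX$, and $f(z)\ge\frac{1+c^2}{1+c}$;*

*(c) $2f(z)\ge1+c+2\,\mathbb E g_z$.*

*Proof.* By (1), $f(z)\ge\|\mathbb E[(z-x)/T]\|=cK$ and $f(z)\ge\mathbb E\langle x-z,\tilde x\rangle=1-X$. This proves (a).

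Let $\psi=\min\{r,1\}$. By (1), $\mathbb E[\psi\gamma]=0$. So, for every $t$,
$$f(z)-\mathbb Eg_z=\mathbb E\big[\max\{r,c\}-\gamma(\min\{r,c\}-t\psi)\big]\ge\mathbb E L_t,$$
where
$$L_t=\min\{r+c-t\psi,\ |r-c|+t\psi\}.$$

Suppose $c\ge1$. Checking $r\le1$ and $r>1$ separately gives
$$L_1\ge c+1-T\qquad\text{and}\qquad L_c=T+(c-1)(1-r)_+.$$
Thus $f(z)-\mathbb Eg_z$ is at least $c-X$ and at least $1+cX$. Averaging these bounds with weights $c$ and $1$ shows that it is at least $\frac{1+c^2}{1+c}\ge\frac{1+c}2$. This proves (b), and also (c) for $c\ge1$.

Suppose $c<1$, and take $t=(1+c)/2$. We claim that $L_t\ge h_1(r)+c/2$. For $r\ge1$, the two terms defining $L_t$ exceed the right-hand side by $0$ and $1-c$. For $r<1$, they exceed it by
$$\tfrac12(r+c)(1-r)\qquad\text{and}\qquad |r-c|+\tfrac12(r-c)(1-r),$$
and both are nonnegative. Since $\mathbb Eh_1(r)=1/2$, (c) follows. ∎

**Lemma 3.3.** *Let $y$ be the Huber center of a district. For any points $w,z$, with $b=\|y-w\|$ and $c=\|y-z\|$,*
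$$f(w)\le2f(z)+h_c(b)-c.$$

*Proof.* For a unanimous district this follows from (H3). For $c=0$ it follows from $f(w)\le f(y)+b$. If $b>c$, move $w$ towards $y$ until $b=c$. This lowers the right-hand side by the distance moved, and the left-hand side by at most that much. So we may assume that the district is normalized, $c>0$ and $b\le c$. Then $h_c(b)=b^2/(2c)$.

For every $\kappa>0$, the AM–GM inequality and (1) give
$$f(w)\le\mathbb E\left[\frac{\|x-w\|^2}{2\kappa T}+\frac{\kappa T}2\right]=\frac{1-X+Kb^2}{2\kappa}+\frac{\kappa(1+X)}2.\tag{3}$$
This holds for every $w$. In particular, $\kappa=1$ gives
$$f(w)\le1+\|w\|^2/2\qquad\text{for all }w.\tag{4}$$

**Case 1: $c\le1$.** By (4) and Lemma 3.2(c), $f(w)+c\le1+c+b^2/2\le2f(z)+b^2/(2c)$.

**Case 2: $c>1$.** Let $F=f(z)$, so that $F\ge1$ and $F\ge cK$. Taking $\kappa=F$ in (3) yields
$$f(w)\le F-\frac{1-X}2\Big(F-\frac1F\Big)+\frac{b^2}{2c}.$$
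With $\delta=c-F$, it remains to show that $(1-X)(F-1/F)\ge2\delta$. This is clear if $\delta\le0$.

Otherwise, Lemma 3.2(b) gives $\delta\le X$ and $F\ge1+(F+\delta)X$. The latter says $(1-X)F\ge1+\delta X$, and in particular $1/F\le1-X$. Therefore
$$(1-X)\Big(F-\frac1F\Big)-2\delta\ \ge\ 1+\delta X-(1-X)^2-2\delta=(X-\delta)(2-X)\ \ge\ 0.\qquad∎$$

We state the second inequality for general distributions and include its equality case, both for use in Section 3.2.

**Lemma 3.4.** *Let $y$ be a random point with $\mathbb E\|y\|<\infty$ and geometric median $\mu$. Let $w$ be a point with $\|w-\mu\|\le\|y-\mu\|$ almost surely. For any point $z$, with $b=\|y-w\|$ and $c=\|y-z\|$,*
$$\mathbb E\,h_c(b)\le\mathbb E\,c.$$
*If equality holds and $\mathbb Ec>0$, then $w\ne z$, and $y$ equals each of $w$ and $z$ with probability $1/2$.*

*Proof.* If $w=\mu$, then $\mathbb Eh_c(b)\le\mathbb Eb\le\mathbb Ec$. By (H3), equality forces $y\in\{w,z\}$ almost surely, and $\mathbb Eb=\mathbb Ec>0$ then gives the claim.

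Otherwise, translate and scale so that $\mu=0$ and $\|w\|=1$. Write $y=ru$ with $r\ge1$ and $\|u\|=1$. Optimality of $\mu$ gives $\mathbb Eu=0$.

Let $\bar z$ be the projection of $z$ onto the closed unit ball, and put $\eta=1-\langle u,\bar z\rangle\in[0,2]$. The projection of $y$ is $u$, and projection onto a convex set does not increase distances. Hence $\eta=\langle u,u-\bar z\rangle\le\|u-\bar z\|\le c$. Also, $b\le\|u-w\|+r-1$. Applying (H2) twice and then (H1),
$$h_c(b)\le h_\eta(b)\le h_2(b)+1-\frac\eta2\le h_2(\|u-w\|)+r-\frac\eta2.\tag{5}$$
Since $h_2(\|u-w\|)=(1-\langle u,w\rangle)/2$, the last expression equals $r+\langle u,\bar z-w\rangle/2$. Its expectation is $\mathbb Er$, which is at most $\mathbb Ec$ because $0$ is a geometric median.

In case of equality, all three inequalities in (5) are tight almost surely. Suppose $u\ne-w$. As $h_2$ has slope less than $1$ on $[0,2)$, tightness of the third forces $r=1$. Then $b<2$, so tightness of the second forces $\eta=2$, that is, $u=-\bar z$.

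Since $\mathbb Eu=0$, the two values $-w$ and $-\bar z$ of $u$ must be opposite and equally likely. When $u=w$, we have $y=w$. When $u=-w=\bar z$, we have $\eta=0$ and $b\ge2$, so tightness of the first inequality forces $c=0$. ∎

**Theorem 3.5.** *For every $m\ge1$, Nearest-of-HuberCenters has distortion at most $2$ for the social cost.*

*Proof.* Apply Lemma 3.3 to each district and Lemma 3.4 to a uniformly random representative. For every $z$,
$$\sum_df_d(w)-2\sum_df_d(z)\le\sum_d\big(h_{c_d}(b_d)-c_d\big)\le0.\qquad∎$$

The same proof covers districts of different sizes, provided that Step 2 knows the sizes and uses them as weights in the geometric median.

### 3.2 Unrestricted mechanisms

Fix $m\ge2$. In the instances of Theorem 3.1, a district is split evenly between two points, and its representative defeats one of them in a tie. We will bias such near-ties according to the direction between the competing representatives. A split district can then move its representative sideways, to a place where the bias on balance favors the two points. A sideways move has only a second-order cost, and the line offers no such move.

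Let $\xi>0$ be a small parameter. All $O(\cdot)$ and $o(\cdot)$ terms refer to $\xi\to0$, and are uniform over districts and points. We first construct the bias.

**Lemma 3.6.** *There is an odd function $\theta:\mathbb R^m\to\mathbb R$, bounded by $O(\xi^2)$ and $O(\xi)$-Lipschitz, with the following property. For every unit vector $e$ there is $v\perp e$ with $\|v\|\le\xi$ and*
$$\theta(e+v)-\theta(e-v)\ge8\xi^2.$$

*Proof.* In this proof, subscripts denote coordinates. Let
$$\Theta(a)=3(\sin a_1+\sin2a_1)+\sin a_2+\sin2a_2.$$
For a unit vector $n$ in the plane of the first two coordinates,
$$\frac{\Theta(a+tn)-\Theta(a-tn)}2=\sum_{j=1}^2 3\cos(ja_1)\sin(jn_1t)+\sum_{j=1}^2\cos(ja_2)\sin(jn_2t).$$
We always have $\max\{|\cos\alpha|,|\cos2\alpha|\}\ge1/2$. If $n_1\ne0$, some positive frequency has a coefficient of magnitude at least $3/2$ in the first sum, and at most $1$ in the second. If $n_1=0$, the first sum vanishes and the second has a nonzero coefficient.

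Sines of distinct positive frequencies are linearly independent on $[-1,1]$. So the odd function $t\mapsto\Theta(a+tn)-\Theta(a-tn)$ has a positive maximum there. This maximum is continuous in $(a,n)$ and periodic in $a$, and hence at least some constant $\kappa_0>0$.

Set $\theta(x)=(8\xi^2/\kappa_0)\,\Theta(x/\xi)$. Given $e$, take $a=e/\xi$, choose $n\perp e$, and let $v=\xi tn$ for a maximizing $t$. ∎

Define the *biased length* by $\Lambda(x)=\|x\|\exp\theta(x/\|x\|)$ and $\Lambda(0)=0$. The function $\Lambda(x)-\|x\|$ is $O(\xi)$-Lipschitz and has magnitude $O(\xi^2)\|x\|$.

For points $y,w,z$, with $b=\|y-w\|$ and $c=\|y-z\|$, let
$$\Phi_1=h_c(b)-c+3\sqrt\xi\,c,\qquad \Phi_2=\frac b{100}-\Lambda(z-y).$$
Set $\Phi(y,w,z)=\min\{\Phi_1,\Phi_2\}$ if $b<c/200$, and $\Phi(y,w,z)=\Phi_1$ otherwise. The next two lemmas take the places of Lemmas 3.3 and 3.4.

**Lemma 3.7.** *For all sufficiently small $\xi$, every district has a point $y$ such that*
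$$f(w)\le(2-\xi^2)f(z)+\Phi(y,w,z)\qquad\text{for all }w,z.$$

*Proof.* For a unanimous district, take its position. Then $f(w)=b$ and $f(z)=c$, and both bounds are immediate. Otherwise normalize the district, so that $2f(z)\ge1+\|z\|$ by Lemma 3.2(c). We will choose $y$ with $\|y\|\le2\xi$. Throughout, $b$ and $c$ are measured from $y$.

**The bound $\Phi_1$.** For any such $y$, Lemma 3.3 and the Lipschitz continuity of $h$ give
$$f(w)\le(2+O(\xi))f(z)+h_c(b)-c.\tag{6}$$
Also, $f(w)\le f(z)+b+c\le f(z)+h_c(b)+3c/2$. Averaging (6) and this inequality with weights $1-\sqrt\xi$ and $\sqrt\xi$ gives the claim for $\Phi_1$.

It remains to prove the claim for $\Phi_2$ when $b<c/200$. Call $z$ *critical* if
$$2f(z)-f(0)-\|z\|\le\sqrt\xi\,f(z).$$

**Points that are not critical.** For such $z$,
$$f(w)\le f(0)+b+2\xi\le(2-\sqrt\xi+O(\xi))f(z)+b-c.$$
Average this inequality and (6) with weights $1/200$ and $199/200$. Since $h_c(b)\le b/400$,
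$$f(w)\le\big(2-\sqrt\xi/200+O(\xi)\big)f(z)+b/100-c.$$
This suffices, because $\Lambda(z-y)-c=O(\xi^2)f(z)$. If there is no critical point, we take $y=0$ and are done.

**The structure of critical points.** Let $z$ be critical, and put $\rho=\|z\|$ and $\sigma=2f(z)-1-\rho\ge0$. The equation for the scale gives $1-f(0)=\frac12\mathbb E[(1-r)_+^2]$. Criticality therefore reads
$$\sigma+\tfrac12\mathbb E[(1-r)_+^2]\le\sqrt\xi\,f(z).$$
Since $\rho\le f(z)+f(0)\le f(z)+1$, we have $\sigma\ge f(z)-2$, and so $f(z)\le3$. Consequently $\sigma=o(1)$ and $X\le\mathbb E(1-r)_+=o(1)$.

By Lemma 3.2, $\sigma\ge1-2X-\rho$, and $\sigma\ge(\rho-1)^2/(\rho+1)$ if $\rho\ge1$. Hence $\rho=1+o(1)$ and $f(z)=1+o(1)$.

Let $\hat z=z/\rho$ and $t=\|\tilde x-\hat z\|\in[0,2]$. Since $\mathbb E\|x-\tilde x\|=X$, we have $\mathbb Et=1+o(1)$. By (1), $\mathbb Et^2=2-2X$. Thus $\mathbb E[t(2-t)]=o(1)$. Together with $\|\tilde x+\hat z\|^2\le4-t^2$, this shows that
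$$\mathbb E\min\{\|x-\hat z\|,\|x+\hat z\|\}=o(1),$$
and that a fraction $1/2+o(1)$ of the agents lies within $o(1)$ of each of $\pm\hat z$.

Fix one critical point $z_0$, and let $Q$ be the set of agents with $\langle x,z_0\rangle>0$. Put
$$\bar x=\mathbb E[\tilde x\,\mathbf 1_Q]=-\mathbb E[\tilde x\,\mathbf 1_{Q^c}]=\hat z_0/2+o(1),\qquad e=\bar x/\|\bar x\|.$$
By the preceding paragraph, every critical point is $e+o(1)$ or $-e+o(1)$.

Suppose that $z=e+o(1)$ is critical, so that $\mathbb E[\|x-z\|\mathbf 1_Q]=o(1)$. The component of $\tilde x$ orthogonal to $z$ has length $\min\{r,1\}\sqrt{1-\gamma^2}$. By (2) and $\rho\ge1/2$, this is at most $\sqrt{8g_z(x)\|x-z\|}$. By Cauchy–Schwarz and Lemma 3.2(c), the component of $\bar x$ orthogonal to $z$ has length at most $\sqrt{4\sigma\,\mathbb E[\|x-z\|\mathbf 1_Q]}$. Therefore
$$\alpha:=\|\hat z-e\|\le o(1)\sqrt\sigma.\tag{7}$$
If $z=-e+o(1)$, the same argument with $Q^c$ gives this bound for $\|\hat z+e\|$.

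**Choosing the representative.** Take $v$ from Lemma 3.6 for this $e$, and set
$$y=v+\tau e,\qquad \tau=\tfrac12\big(\theta(e+v)+\theta(e-v)\big).$$
Then $\|y\|^2\le\xi^2+O(\xi^4)$. Since $\theta$ is odd,
$$\theta(e-v)-\tau=\theta(-e-v)+\tau\le-4\xi^2.\tag{8}$$

Let $z=e+o(1)$ be critical. We have
$$c\le\rho-\langle y,\hat z\rangle+\frac{\|y\|^2}{2\rho}\le\rho-\tau+2\xi\alpha+\xi^2,\qquad \frac{z-y}c=e-v+O(\alpha)+o(\xi).$$
Using $c=1+o(1)$, the bounds on $\theta$, and (8), we get
$$\Lambda(z-y)=c+\theta(e-v)+O(\xi\alpha)+o(\xi^2)\le\rho-3\xi^2+O(\xi\alpha)+o(\xi^2).$$
By (7) and AM–GM, the term $O(\xi\alpha)$ is at most $\sigma+o(\xi^2)$. By (4) and $b\le1/100$,
$$f(w)\le1+b^2+\|y\|^2\le1+b/100+\xi^2+o(\xi^2).$$
Adding the two bounds and using $1+\rho+\sigma=2f(z)$ gives
$$f(w)+\Lambda(z-y)\le2f(z)+b/100-2\xi^2+o(\xi^2).$$
As $f(z)=1+o(1)$, this proves the claim for $\Phi_2$. For $z=-e+o(1)$, replace $(e,\tau)$ by $(-e,-\tau)$ and use the other expression in (8). ∎

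**Lemma 3.8.** *For all sufficiently small $\xi$, every finite nonempty list of points contains a point $w$ with $\mathbb E\,\Phi(y,w,z)\le0$ for all $z$, where the average is over the points $y$ of the list.*

*Proof.* Suppose that there are counterexample lists along a sequence $\xi\to0$. In each of them, every listed point $w$ has a *witness* $z$ with $\mathbb E\Phi(y,w,z)>0$. Translating and scaling a list preserves this property.

**The lists split into two equal clusters.** Let $\mu$ be a geometric median of the list, $w$ a listed point nearest to it, and $z$ a witness for $w$. Then $\mathbb Ec>0$, since otherwise all points equal $z$ and $\Phi=0$. Normalize so that $z=0$ and $\mathbb Ec=1$. Then $\|\mu\|\le2$ and $\|w\|\le3$. The bound $\Phi_1$ gives
$$\mathbb E[h_c(b)-c/2]\ge1/2-3\sqrt\xi.$$

Pass to a subsequence along which $\mu$ and $w$ converge and the distributions of $y$ converge weakly. The limit distribution has $\mathbb Ec\le1$. The limit of $\mu$ is a geometric median of it, because differences of two distance functions are bounded and continuous. It puts no mass in the limiting open ball of radius $\|w-\mu\|$ around $\mu$. So Lemma 3.4 applies to the limit.

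The function $h_c(b)-c/2=h_c(b)-h_c(c)$ is Lipschitz in $(y,w)$ and bounded by $3$. In the limit, therefore,
$$\tfrac12\le\mathbb E[h_c(b)-c/2]\le\tfrac12\mathbb Ec\le\tfrac12.$$
Thus the first moments converge, and by the equality case of Lemma 3.4 the limit is uniform on two distinct points $p,q$. Rescale so that $e=q-p$ is a unit vector. Weak convergence together with convergence of first moments is convergence in the Wasserstein distance $W_1$. Hence, uniformly over $1$-Lipschitz functions $G$,
$$\mathbb E\,G(y)=\tfrac12\big(G(p)+G(q)\big)+o(1).\tag{9}$$

**One candidate from each cluster.** Let $A$ and $B$ be the sublists of points within distance $1/300$ of $p$ and $q$, respectively. Each contains a fraction $1/2+o(1)$ of the list. Write $\mathbb E_A$ and $\mathbb E_B$ for averages over them.

We now choose $w$ anew. Among the $\lceil|A|/5\rceil$ points of $A$ with the largest $\langle y,e\rangle$, let $w$ minimize $\mathbb E_A\|y-w\|$. This minimum is at most five times the average distance between two independent points of $A$. Moreover, at least $4/5$ of the points of $A$ satisfy $\langle y,e\rangle\le\langle w,e\rangle$. So, for every point $a$,
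$$\mathbb E_A\|y-w\|\le10\,\mathbb E_A\|y-a\|,\qquad \langle a-w,e\rangle\le\tfrac54\,\mathbb E_A\|y-a\|.\tag{10}$$
Taking $a=p$ shows that $w=p+o(1)$. Choose $w'\in B$ in the same way, with $-e$ in place of $e$. Then $w'=q+o(1)$.

Let $z$ and $z'$ be witnesses for $w$ and $w'$. The bound $\Phi_1$ and (9) give
$$h_{\|z-q\|}(1)\ge(1-3\sqrt\xi)\big(\|z-p\|+\|z-q\|\big)-o(1)\ge1-o(1).$$
By (H3), $z=q+o(1)$. Likewise, $z'=p+o(1)$.

**Reaching a contradiction.** Define
$$\Psi(y)=\frac{\Phi(y,w,z)}{\Lambda(z-w)}+\frac{\Phi(y,w',z')}{\|z'-w'\|}.$$
Both denominators are $1+o(1)$, and $\mathbb E\Psi>0$. Put $S_A=\mathbb E_A\|y-z'\|$ and $S_B=\mathbb E_B\|y-z\|$. We bound $\Psi$ on the three parts of the list.

*Outside $A\cup B$.* Let $\beta=\min\{\|y-p\|,\|y-q\|\}>1/300$. By $\Phi_1$ and (H3),
$$\Phi(y,w,z)\le\|y-p\|-\|y-q\|-\beta/2+o(1)\beta.$$
The same holds for $\Phi(y,w',z')$ with $p$ and $q$ exchanged. Hence $\Psi(y)\le-(1-o(1))\beta<0$.

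*On $A$.* Here $\|y-w\|<\|y-z\|/200$, so $\Phi_2$ applies to $(y,w,z)$. The norm is convex, $\Lambda-\|\cdot\|$ is $O(\xi)$-Lipschitz, and $z-w=e+o(1)$. Therefore
$$\Phi(y,w,z)\le-\Lambda(z-w)+\langle y-w,e\rangle+(0.01+o(1))\|y-w\|.$$
For $(y,w',z')$, the bound $\Phi_1$ equals $\|y-w'\|-(3/2-3\sqrt\xi)\|y-z'\|$. Apply the inequality
$$\|a+u\|\le\|a\|+\frac{\langle a,u\rangle}{\|a\|}+\frac{\|u\|^2}{2\|a\|}$$
with $a=z'-w'=-e+o(1)$ and $u=y-z'$, where $\|u\|\le1/300+o(1)$. This gives
$$\Phi(y,w',z')\le\|z'-w'\|-\langle y-z',e\rangle-1.48\,\|y-z'\|.$$
In $\Psi$ the two leading terms cancel, leaving
$$\Psi(y)\le\langle z'-w,e\rangle+0.011\,\|y-w\|-1.47\,\|y-z'\|.$$
By (10) with $a=z'$, we get $\mathbb E_A\Psi\le(1.25+0.11-1.47)S_A=-0.11\,S_A$.

*On $B$.* The same calculation with the roles exchanged gives $\mathbb E_B\Psi\le\Gamma-0.11\,S_B$, where $\Gamma$ collects the two leading terms. Since $\theta$ is odd,
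$$\Gamma=\frac{\|z-w\|}{\Lambda(z-w)}-\frac{\Lambda(z'-w')}{\|z'-w'\|}=\exp\theta\Big(\frac{w-z}{\|w-z\|}\Big)-\exp\theta\Big(\frac{z'-w'}{\|z'-w'\|}\Big).$$
Thus $|\Gamma|\le O(\xi)\big(\|w-z'\|+\|w'-z\|\big)$. By (10) and its analogue for $B$, we have $\|w-z'\|\le11S_A$ and $\|w'-z\|\le11S_B$.

Combining the three parts gives $\mathbb E\Psi\le(-0.055+o(1))(S_A+S_B)\le0$, a contradiction. ∎

Fix $\xi$, depending only on $m$, small enough for Lemmas 3.7 and 3.8.

> **Mechanism 2: Biased-of-ShiftedCenters**
>
> 1. For each district $d$, let $y_d$ be a point given by Lemma 3.7, fixed in advance for each multiset of positions.
> 2. Return the first representative $w$ such that $\sum_d\Phi(y_d,w,z)\le0$ for all $z\in\mathbb R^m$.

**Theorem 3.9.** *For every $m\ge2$ there is $\varepsilon_m>0$ such that Biased-of-ShiftedCenters has distortion at most $2-\varepsilon_m$ for the social cost, for all $k$ and $\lambda$.*

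*Proof.* The winner exists by Lemma 3.8, and it depends only on the list of representatives. Summing Lemma 3.7 over the districts gives $\mathrm{cost}(w)\le(2-\xi^2)\,\mathrm{cost}(z)$ for every $z$. Take $\varepsilon_m=\xi^2$. ∎

## 4 Sum-of-Max

On the line, this objective can be optimized exactly [5]. That is impossible in higher dimensions.

**Theorem 4.1.** *For Sum-of-Max, every mechanism has distortion at least $\sqrt{2m/(m+1)}$.*

*Proof.* Place $m+1$ unanimous districts at the vertices of a regular simplex with unit edges. Every vertex has cost $m$, while the center has cost $\sqrt{m(m+1)/2}$. ∎

For the upper bound, represent each district by the center of its smallest enclosing ball, which generalizes the midpoint used in [5]. Then choose the winner as in Mechanism 1. We call this mechanism Nearest-of-BallCenters.

**Theorem 4.2.** *For Sum-of-Max, Nearest-of-BallCenters has distortion at most $\sqrt3$.*

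*Proof.* Fix $z$, and define $b_d$ and $c_d$ as in Section 3.1. We first show that $\sum_db_d\le\sqrt2\sum_dc_d$. This is clear if $w=\mu$. Otherwise, in the notation of the proof of Lemma 3.4, squaring shows that $\|ru-w\|\le\sqrt2\,r-\langle u,w\rangle/\sqrt2$. The claim follows from $\mathbb Eu=0$ and $\mathbb Er\le\mathbb Ec$.

Let $R_d$ be the radius of the ball of district $d$. Its center $y_d$ lies in the convex hull of the agents on its boundary. So one of them satisfies $\langle x_i-y_d,z-y_d\rangle\le0$, and is at distance at least $\sqrt{R_d^2+c_d^2}$ from $z$. By Cauchy–Schwarz,
$$\mathrm{cost}(w)\le\sum_d(R_d+b_d)\le\sum_d(R_d+\sqrt2\,c_d)\le\sqrt3\sum_d\sqrt{R_d^2+c_d^2}\le\sqrt3\,\mathrm{cost}(z).\qquad∎$$

## 5 Max cost and Max-of-Sum

For these two objectives, the arguments of [5] already give the tight bound $2$ in every dimension. Two unanimous districts give the lower bound.

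For the Max cost, any agent's position $w$ satisfies $\mathrm{cost}(w)\le\mathrm{cost}(z)+\|w-z\|\le2\,\mathrm{cost}(z)$. For Max-of-Sum, the mean $w$ of any district satisfies $\lambda\|w-z\|\le\mathrm{cost}(z)$, and so $\mathrm{cost}(w)\le\mathrm{cost}(z)+\lambda\|w-z\|\le2\,\mathrm{cost}(z)$.

## 6 Open problems

The main remaining question is the exact unrestricted distortion for the social cost when $m\ge2$, and whether it stays bounded away from $2$ as $m$ grows. An explicit and efficient mechanism with distortion below $2$ would also be of interest. The gap for Sum-of-Max remains open. Our proofs use the inner product throughout, so other normed spaces will need different arguments.
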